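# Exact solution of a model for the amorphous to amorphous transition in particle rafts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mean-field model of a particle raft, made of soft capillary bonds (stiffness $k$) and stiff frictional contacts (stiffness $\kappa$), is solved exactly at all compressions. For $\kappa/k\to\infty$ it is shown to have a sharp transition between two rigid amorphous states, a capillary solid and a frictional solid. The ratio of the longitudinal modulus to the shear modulus diverges on both sides of the transition with exponent 1 and amplitude ratio 2. At large finite $\kappa/k$ the divergence becomes a peak of height $\propto(\kappa/k)^{2/3}$, whose full shape is obtained. For uniformly distributed gaps, the shear modulus is proved to increase under compression if the contact lines stay pinned, whatever the friction. Above an explicit threshold, depinning makes it fall, and over an explicit range it falls while the longitudinal modulus rises.

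## I. Introduction

The passage from a loose assembly of grains to a jammed solid has well-established scaling laws [1]. Much less is known about transitions in which both states are already rigid. Rafts of particles floating at an air-water interface, which behave partly as elastic sheets and partly as granular packings [2,3], provide an example. Varshney, Sane, Ghosh and Bhattacharya [4] varied the density $\Phi$ of such a raft. They found that the shear modulus $G$ first falls and then rises steeply, that the longitudinal modulus $K$ rises throughout, and that $K/G$ has a cusp. They read these anomalies as a transition from a capillary solid to a frictional one, and attributed the fall of $G$ to depinning of contact lines. The data left open whether there is a true singularity, what law governs the cusp, and whether depinning is needed.

Later work has examined history dependence in rafts [5] and the elasticity of cohesive packings [6,7]. The effective medium theory of Ref. [7] gives $G$ once the coordination and pressure are supplied. Closest to the present problem are theories of networks with two stiffness scales. Scaling arguments for strain-stiffening give a modulus exponent $3/2$ and a crossover exponent $2/3$ [8], and there is a corresponding field theory [9]. In underconstrained networks under tension, the shear modulus is proportional to the stress [10]. Those networks have fixed bonds, whereas the contacts of a raft close, stick and slide as it is compressed.

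In this paper we answer the three questions within a model in which the load itself determines the contact network. The exponents and the proportionality just quoted reappear, and we do not claim them. The new results are the exact nonlinear solution, the two-sided law of the cusp, and the criterion for shear weakening. They are proved in the appendices. They are statements about the model, and no experiment or simulation is reported.

## II. Model and results

### A. Particle raft: A mean-field model

Let $u\in\mathbb R^N$ collect the non-affine displacements and rotations of the particles. Let $e\propto\Phi-\Phi_0$ be the uniaxial compression from the relaxed state, and $\gamma$ the shear strain. Each component of the relative displacement of two neighbours is written as

$$y_i=(Au)_i/\sqrt N+e\,w_i+\gamma\,w_i'. \tag{1}$$

The entries of $A$, $w$ and $w'$ are independent standard Gaussians. This is the usual mean-field replacement of a disordered geometry [11,12]. The raft has two kinds of elements.

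(i) *Capillary bonds.* There are $\beta N$ bonds, with $\beta>1$. Each has one component $y$ and energy $U(y)$, where

$$U(0)=U'(0)=0,\qquad U''(y)=k\,\psi(|y|/y_0).$$

The function $\psi$ is the fraction of the stiffness that survives at a given displacement, as in Iwan's model of distributed thresholds [13]. It is smooth with bounded derivatives and non-increasing, and $\psi(0)=1$. We assume $k_\infty=k\psi(\infty)>0$. Permanently pinned contact lines have $\psi\equiv1$. For depinning lines we fix the scale $y_0$ by $\psi'(0)=-1$.

(ii) *Frictional contacts.* The initial gaps $g>0$ form a Poisson process of intensity $N\nu(g)$, with $\nu$ bounded. Each contact has a normal and a tangential component of the form (1). Its overlap vector and energy are

$$x=y+(\lambda e-g)\hat{\mathbf n},\qquad V=\tfrac12\kappa|\Pi x|^2 .$$

Here $\hat{\mathbf n}$ is the normal direction and $\Pi$ is the projection onto the cone $|x_t|\le\mu x_n$, with $\mu\geq0$. The force $\kappa\Pi x$ therefore obeys Coulomb's inequality. Sliding is dilatant, as it is between saw-tooth surfaces. The constant $\lambda>0$ is the ratio of mean to fluctuating affine closure, which is $\sqrt2$ for isotropically oriented pairs of discs.

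### B. Definition of the mechanical response

Let $W_N(e,\gamma)$ be the minimum of the total energy over $u$, divided by $N$. Let $W$ be its limit as $N\to\infty$. At $\gamma=0$ we define

$$\sigma=\partial_eW,\qquad K=\partial_e^2W,\qquad G=\partial_\gamma^2W .$$

The contacts enter only through the function

$$D(\rho,e)=\int_0^\infty\nu(g)\,\mathbb E\,\big|\Pi\big(\rho z+(\lambda e-g)\hat{\mathbf n}\big)\big|^2dg,\qquad n=\frac{D_\rho}{2\rho}. \tag{2}$$

Throughout, $z$ is a standard Gaussian of the appropriate dimension, and subscripts $\rho$, $e$, $G$ on $D$, $n$ and $L$ denote derivatives. Gaussian integration by parts gives $n=\int\nu\,\mathbb E\,\mathrm{tr}\nabla\Pi\,dg$. The trace is 0, 1 or 2 for an open, sliding or stuck contact, so $n$ counts contact constraints per degree of freedom. We assume that there are enough neighbours to jam:

$$n_\infty=\lim_{\rho\to\infty}n=\lim_{\rho\to\infty}D/\rho^2>1 .$$

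### C. Exact solution

Put $\theta=\kappa/(\kappa+G)$ and $U_G(y)=\min_\xi[U(\xi)+\tfrac12G(y-\xi)^2]$.

**Result 1** (Appendix A). *For $e>0$, $W_N$ converges in probability to*

$$W=\min_{r\ge0}\ \sup_{G>0}L,\qquad L=\tfrac12\theta G\,D(\rho,e)+\beta\,\mathbb E\,U_G(\rho z)-\tfrac12Gr^2, \tag{3}$$

*where $\rho^2=r^2+e^2+\gamma^2$. The saddle point is the unique positive solution of*

$$\theta n+\beta\,\mathbb E\frac{U''(\xi)}{G+U''(\xi)}=1,\qquad \theta^2D+\frac{\beta\,\mathbb E\,U'(\xi)^2}{G^2}=r^2, \tag{4}$$

*with $\xi+U'(\xi)/G=\rho z$. It depends analytically on $e$ and $\gamma$. The number $r$ is the limit of $|u|/\sqrt N$ at the minimum. At $\gamma=0$ the number $G$ is the shear modulus, and*

$$\sigma=mG,\qquad m=e+\tfrac12\theta D_e . \tag{5}$$

The first equation in (4) has the form of the effective medium condition [14]. Here it is exact, and the second equation closes it by fixing which contacts are loaded. It also gives $G\ge(\beta-1)k_\infty$, so the raft is rigid at every density.

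### D. Mechanical response at the transition

Define, at $\gamma=0$,

$$\delta(e)=\min_{r\ge0}\Big[\sqrt{D(\rho,e)}-r\Big]. \tag{6}$$

This function has a single zero $e_J>0$, which does not depend on $U$ or $\kappa$. Let $r_J$ and $\rho_J$ belong to the minimizer there. With $D_e$ and $n_\rho$ evaluated at $(\rho_J,e_J)$, set

$$m_J=e_J+\tfrac12D_e,\qquad k_J=\beta\,\mathbb E\,U''(\rho_Jz),\qquad f_J^2=\beta\,\mathbb E\,U'(\rho_Jz)^2,$$

$$c_1=\frac{r_J^2}{m_J},\qquad c_2=\frac{f_J^2+\rho_Jk_J^2/n_\rho}{2m_J}.$$

All these constants are positive.

**Result 2** (Appendix B). *Fix $U$ and let $\kappa\to\infty$.*

*(i) For $0<e<e_J$ (region I), $G$ and $\sigma$ stay bounded. For $e>e_J$ (region II), both are of order $\kappa$.*

*(ii) Write $\tau=1/G$ and $\eta=G/\kappa$. In a neighbourhood of $e_J$ that does not depend on $\kappa$, $G$ increases with $e$, and*

$$e-e_J=c_1\frac G\kappa-\frac{c_2}{G^2}+O(\eta^2+\eta\tau+\tau^3), \tag{7}$$

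$$\frac KG=\frac{m_J\,[1+O(\eta+\tau)]}{c_1G/\kappa+2c_2/G^2},\qquad \frac\sigma G=m_J+O(\eta+\tau). \tag{8}$$

The transition is thus sharp in the limit of rigid grains. Taking that limit first and then letting $e\to e_J$ gives

$$\frac KG\simeq\frac{m_J}{2(e_J-e)}\quad\text{(region I)},\qquad \frac KG\simeq\frac{m_J}{e-e_J}\quad\text{(region II)}. \tag{9}$$

In region I, $G\simeq[c_2/(e_J-e)]^{1/2}$ and $K\propto(e_J-e)^{-3/2}$. In region II, $G/\kappa$ grows linearly from zero, while $K/\kappa$ starts from the finite value $m_J^2/r_J^2$.

At finite $\kappa$ the energy is analytic, and the transition is rounded over the width

$$\Delta=(c_1^2c_2/\kappa^2)^{1/3}\propto(k/\kappa)^{2/3}.$$

Writing $G=(c_2\kappa/c_1)^{1/3}S$, Eqs. (7) and (8) give the limiting shape of the cusp:

$$\frac{e-e_J}{\Delta}=S-\frac1{S^2},\qquad \frac KG=\frac{m_J}{\Delta}\,\frac{1}{S+2/S^2}. \tag{10}$$

This shape is the same for every friction coefficient, gap distribution and depinning law. Its maximum is at $S^3=4$. The position $e_*$ and the height of the peak therefore satisfy, to leading order,

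$$e_*-e_J=\tfrac34\,4^{1/3}\Delta,\qquad \Big(\frac KG\Big)_{\rm peak}(e_*-e_J)=\frac{\sigma}{2G}. \tag{11}$$

### E. Structural rearrangement

Near the transition, the first equation in (4) gives

$$n=1+G/\kappa-k_J/G+O\big((\eta+\tau)^2\big).$$

For rigid grains, $1-n$ vanishes as $(e_J-e)^{1/2}$ in region I, and $n-1$ grows linearly in region II. The transition is therefore the point at which the contacts alone become isostatic, with sliding contacts counted once and stuck contacts twice, as in Ref. [15].

The non-affine displacement obeys $r_J-r\propto(e_J-e)^{1/2}$ in region I and is smooth in region II (Appendix B). Its rate of change thus diverges from the low-density side only. This agrees qualitatively with Ref. [4], where the displacement field is irregular below the transition and homogeneous above it.

## III. Discussion of results

### A. Microscopic mechanism of the shear weakening

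Result 2 holds even for $\psi\equiv1$, so the cusp does not require depinning. To examine the fall of $G$, we take a constant gap density $\nu$ and define

$$G_0=(\beta-1)k,\qquad \kappa_0=\frac{\kappa G_0}{\kappa+G_0},\qquad t=\sqrt{\frac{\beta-1}{\beta}},\qquad P=\sqrt{\frac2\pi}\,\frac{\beta t^6k}{y_0}.$$

The number $P$ measures how readily the contact lines depin. We also write $n_0=n(1,t)$ and $D_0=D(1,t)$.

**Result 3** (Appendix C). *Let $\nu$ be constant, and let $\kappa>0$, $\mu\ge0$ and $\beta>1$ be arbitrary.*

*(i) If the contact lines stay pinned, then $dG/de>0$ for all $e>0$.*

*(ii) If they depin, then $G$ and $K$ both start from $G_0$, with slopes*

$$G'(0^+)=\frac{\kappa_0n_0-P}{t^3},\qquad K'(0^+)=\frac{3\kappa_0D_0-2P}{t^3}. \tag{12}$$

*Hence $G$ initially falls while $K$ rises whenever*

$$n_0<P/\kappa_0<\tfrac32D_0, \tag{13}$$

*and this interval is never empty.*

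*(iii) As $y_0\to0$, $\inf_eG/G_0\to\psi(\infty)$.*

Part (i) is not a simple consequence of contacts closing. Contacts can also reopen, and stuck contacts can begin to slide, and both events remove constraints. The result shows that these losses never outweigh the gains. Within the model, depinning is therefore necessary for weakening, and by (ii) it is sufficient once $P>\kappa_0n_0$. This supports the mechanism proposed in Ref. [4].

As an example, take $\mu=0$, $\beta=2$, $\lambda=\sqrt2$ and $\kappa\gg k$. Then $n_0=\nu\,\mathbb E(z+1)_+\approx1.08\,\nu$ and $\tfrac32D_0=\tfrac12\nu\,\mathbb E(z+1)_+^3\approx2.05\,\nu$. Condition (13) holds for $0.10<\nu y_0<0.18$.

For large $\kappa$, $G$ exceeds $G_0$ and is increasing near $e_J$. When $G$ falls initially, its minimum therefore lies inside region I, at a distance from $e_J$ that stays finite as $\kappa\to\infty$. The dip and the cusp, which Ref. [4] assigned to one transition region, are distinct events in the model.

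### B. Experimental tests and limits of the model

Three predictions need no microscopic parameters:

1. The ratio $\sigma/G$ is constant, to leading order, across the cusp.
2. The quantity $\sigma^{-2}$ extrapolates linearly to zero from below the rounded region, and $\sigma$ does so from above, at the same density.
3. The two flanks of the cusp have amplitudes in the ratio 2, and the peak obeys Eq. (11).

These laws are asymptotic. The two states in Ref. [4] differ in $K$ by a factor of only about 100, so corrections may be substantial there.

The model has no spatial structure, and we have not proved these results for planar packings. Its kinematics is linear, which presumes gaps much smaller than a particle. It therefore omits buckling and prestress, and prestress is another possible source of softening in real rafts [7,16]. Depinning and friction are described by energies, so hysteresis, re-pinning and creep are absent. The $a^{-2}$ dependence of $G$ on particle radius $a$, reported for the dense state in Ref. [4], is not explained.

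## IV. Conclusion

We have solved a model raft in which capillary bonds compete with frictional contacts. For rigid grains it has a true transition between two rigid amorphous states, located where the contacts become isostatic. The cusp in $K/G$ is the signature of this transition and has the universal form (10). The weakening of the shear response is a precursor, caused in the model by contact-line depinning and governed by Eq. (12). Measurements that resolve the dip and the cusp separately would test this picture.

## Appendix A: Derivation of the exact solution

The method follows the analysis of high-dimensional convex estimation [17,18]. Put $s^2=e^2+\gamma^2>0$.

### 1. The saddle point

For an element with energy $F(y)$, let $F_G(y)=\min_v[F(y-v)+\tfrac12G|v|^2]$. Let $v$ be the minimizer at $y=\rho z$, and let $J=\partial v/\partial y$.

- For a contact, $F_G=\tfrac12\theta G|\Pi x|^2$, $v=\theta\Pi x$ and $J=\theta\nabla\Pi$.
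- For a bond, $v=U'(\xi)/G$ and $J=U''(\xi)/(G+U''(\xi))$.

In both cases $J$ is symmetric, $0\le J<1$, and $\partial_Gv=-(1-J)v/G$.

Let $\langle\cdot\rangle$ denote $\int\nu\,dg\,\mathbb E$ over contacts plus $\beta\,\mathbb E$ over bonds. As a function of $\rho$ and $G$, $L=\langle F_G\rangle-\tfrac12G(\rho^2-s^2)$. Gaussian integration by parts gives

$$L_\rho=G\rho\,(\langle\mathrm{tr}J\rangle-1),\qquad L_G=\tfrac12(\langle|v|^2\rangle-r^2). \tag{A1}$$

Setting these to zero gives (4).

*Existence.* As $G$ runs from $0$ to $\infty$, $\langle|v|^2\rangle$ decreases strictly from $D+\beta\rho^2>r^2$ to $0$. For $r>0$, $L$ thus has a unique maximum in $G$, with value

$$Q(r)=\min\{\langle F(\rho z-v)\rangle:\ \langle|v|^2\rangle\le r^2\}.$$

The right side is jointly convex in $(\rho,r)$. It is non-decreasing in $\rho$, because each $\langle F_G\rangle$ is. Since $\rho=(r^2+s^2)^{1/2}$ is convex in $r$, so is $Q$.

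We have $U_G(y)\ge\tfrac12y^2Gk_\infty/(G+k_\infty)$. Choosing any fixed $G<(\beta-1)k_\infty$ then gives

$$Q\ge C_1\rho^2,\qquad C_1>0. \tag{A2}$$

As $r\to0$, the maximizing $G$ tends to infinity and $\langle\mathrm{tr}J\rangle\to0$. Hence $Q'=Gr(\langle\mathrm{tr}J\rangle-1)$ is negative for small $r$. So $Q$ has an interior minimum, and by convexity every solution of (4) is a minimum.

*Non-degeneracy.* At a solution put $a=\langle z\cdot Jz\rangle$, $b=\langle z\cdot Jv\rangle$ and $c=\langle v\cdot Jv\rangle$. Then $b^2\le ac$ and $c<r^2<\rho^2$, and

$$L_{\rho\rho}=G(a-1),\qquad L_{\rho G}=b-\rho,\qquad L_{GG}=-(r^2-c)/G .$$

Therefore

$$\mathcal D=L_{\rho G}^2-L_{\rho\rho}L_{GG}=(\rho-b)^2+(a-1)(r^2-c).$$

If $a>1$, this is positive. If $a\le1$, then $b\le\sqrt{ac}<\rho$, and

$$\mathcal D\ge(\rho-\sqrt{ac})^2-(1-a)(\rho^2-s^2-c)=(\sqrt a\,\rho-\sqrt c)^2+(1-a)s^2>0 .$$

Thus $Q''=(r/\rho)^2\mathcal D/|L_{GG}|>0$, and the solution is unique.

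*Analyticity and moduli.* The function $D$ is a Gaussian convolution and hence analytic. For bond averages, change variables to $\xi$. With $\varphi_\rho$ the $N(0,\rho^2)$ density and $\tau=1/G$,

$$\mathbb E\,H(\xi)=\int H(\xi)\,\big(1+\tau U''(\xi)\big)\,\varphi_\rho\big(\xi+\tau U'(\xi)\big)\,d\xi . \tag{A3}$$

The averages that we need are thus analytic in $(\rho,\tau)$, including near $\tau=0$. By the implicit function theorem the saddle point is analytic.

Differentiating $L$ at the saddle gives $\partial W/\partial(s^2/2)=G$. At fixed $s$ it gives $\partial_eW=\tfrac12\theta GD_e$. These two identities yield $\partial_\gamma^2W|_{\gamma=0}=G$ and Eq. (5).

### 2. The limit of large $N$

We use the convex Gaussian min-max theorem [17]. Let the matrix $X$ and the vectors $z,h$ have independent standard Gaussian entries. For compact sets $\mathcal S,\mathcal T$ and continuous $\Psi$, put

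$$\mathcal P=\min_{q\in\mathcal S}\max_{f\in\mathcal T}\,[f\cdot Xq+\Psi(q,f)],\qquad p=\min_{q\in\mathcal S}\max_{f\in\mathcal T}\,[\,|q|\,z\cdot f+|f|\,h\cdot q+\Psi(q,f)].$$

Then $\Pr(\mathcal P<\ell)\le2\Pr(p\le\ell)$ for every $\ell$. If both sets are convex and $\Psi$ is convex-concave, then also $\Pr(\mathcal P>\ell)\le2\Pr(p\ge\ell)$.

*Reduction.* First keep only the gaps below a cutoff, and condition on them. The total energy is $\mathsf F(Xq)$, where $X=(A,w,w')$, $q=(u/\sqrt N,e,\gamma)$, and $\mathsf F$ is convex with Lipschitz gradient.

With probability tending to one, $\|X\|=O(\sqrt N)$ and the bond rows of $A$ have least singular value above $\tfrac12(\sqrt\beta-1)\sqrt N$ [19]. Also $U\ge\tfrac12k_\infty y^2$, and the energy at $u=0$ is $O(N)$. The minimizer therefore obeys $|u|\le R\sqrt N$, with $R$ independent of the cutoff. On this ball the forces obey $|\nabla\mathsf F|\le R'\sqrt N$.

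The minimum energy is then $\mathcal P$ with $\Psi=-\mathsf F^*(f)$, where $\mathsf F^*$ is the Legendre transform. Here $\mathcal S$ corresponds to $|u|\le R\sqrt N$, and $\mathcal T$ is the part of the ball $|f|\le R'\sqrt N$ in which all contact forces lie in their Coulomb cones. On $\mathcal T$, $\mathsf F^*$ is finite and continuous.

*Evaluation.* In $p$ we have $|q|=\rho$. At fixed $r=|u|/\sqrt N$, the best direction of $u$ is antiparallel to the corresponding part of $h$, for every $f$ at once. This turns $|f|\,h\cdot q$ into $-r\sqrt N|f|+o(N)$. Write $-r\sqrt N|f|=\min_{|v|\le r\sqrt N}(-f\cdot v)$ and exchange the minimum over $v$ with the maximum over $f$. For $R'$ large enough, and up to $o(N)$,

$$p=\min_{r\le R}\ \min_{|v|\le r\sqrt N}\mathsf F(\rho z-v)=\min_{r\le R}\ \sup_{G>0}\big[\mathsf F_G(\rho z)-\tfrac12NGr^2\big].$$

The last step is Lagrange duality. By the law of large numbers, the bracket divided by $N$ tends to $L$. It is concave in $G$ and its limit has an interior maximum, so the supremum converges for each $r>0$. The max-over-$f$ form is uniformly Lipschitz in $r$ after division by $N$, so the convergence is uniform in $r$. Thus $p/N\to\min Q$, and the theorem transfers this limit to $W_N$.

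*Removal of the cutoff.* Restoring the omitted contacts raises both $L$ and $W_N$. For $r\le R$, $L$ rises by at most $\epsilon=\tfrac12\kappa\max_{r\le R}(D-D_{\rm cut})$. The truncated minimizer is independent of the omitted contacts, so their mean energy at that minimizer is at most $N\epsilon$. Since $\epsilon\to0$ as the cutoff grows, Eq. (3) follows.

Finally, apply the first inequality of the theorem to those $u$ for which $|u|/\sqrt N$ stays a fixed distance from the minimizer of $Q$. Their energy exceeds the minimum by an amount of order $N$. This identifies $r$ and completes the proof of Result 1.

## Appendix B: The transition

### 1. Location

The norm $|\Pi x|$ is the distance from $x$ to the polar cone, so it is convex in $x$. Hence $\sqrt D$ is jointly convex in $(\rho,e)$. It is also non-decreasing in both arguments. It follows that $\delta$ is convex. Convexity in $\rho$ also gives

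$$D\,(n+\rho n_\rho)\ge\rho^2n^2 . \tag{B1}$$

Since $\nu$ is bounded, $D(\rho,0)=O(\rho^3)$, and so $\delta(0)<0$. Since $n_\infty>1$, the minimum in (6) is attained, and $\delta(e)>0$ for large $e$. There is therefore exactly one zero $e_J$.

At $e_J$ we have $r_J=\sqrt D>0$, and stationarity in $r$ gives $n=1$. Then (B1) gives $\rho_Jn_\rho\ge e_J^2/r_J^2>0$, which also makes the minimizer unique.

### 2. The two states

For $e<e_J$, choose $r$ with $D<r^2$. Then $L\le\beta\,\mathbb E\,U(\rho z)$ for every $G$, so $W$ is bounded independently of $\kappa$. As $W$ is non-negative and convex in $e$, $\sigma$ is bounded too. By (5), $G\le\sigma/e$.

For $e>e_J$, the bound $W\le Q(0)=O(\kappa)$ gives $\sigma,G=O(\kappa)$ in the same way. Suppose that $G/\kappa\to0$ along a sequence. Then (4) gives $n\le1/\theta\to1$, so $r$ stays bounded because $n_\infty>1$. But (4) also gives $r\ge\theta\sqrt D\ge\theta(r+\delta)$. This means $G/\kappa\ge\delta/r$, a contradiction. So $G$, and with it $\sigma\geq eG$, is of order $\kappa$.

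### 3. The critical region

By (A3), Eq. (4) at $\gamma=0$ takes the form

$$\frac{n}{1+\eta}+\tau\,\bar k(\rho,\tau)=1,\qquad \frac{D}{(1+\eta)^2}+\tau^2\bar f(\rho,\tau)-\rho^2+e^2=0 . \tag{B2}$$

The functions $\bar k$ and $\bar f$ are analytic, with $\bar k(\rho_J,0)=k_J$ and $\bar f(\rho_J,0)=f_J^2$.

Treat $\tau$ and $\eta$ as independent variables. At $\tau=\eta=0$ the point $(\rho_J,e_J)$ solves (B2). The Jacobian in $(\rho,e)$ there has rows $(n_\rho,n_e)$ and $(0,2m_J)$, so it is invertible. Hence $\rho$ and $e$ are analytic functions of $(\tau,\eta)$ near the origin.

To first order, the second equation gives $e-e_J=r_J^2\eta/m_J$, with no term linear in $\tau$. At $\eta=0$ the two equations give

$$\rho-\rho_J=-\frac{k_J\tau}{n_\rho}+O(\tau^2),\qquad \rho_Jn_\rho(\rho-\rho_J)^2+2m_J(e-e_J)+f_J^2\tau^2=O(\tau^3).$$

This proves (7). It also gives the square-root law for $r$, and smoothness of $r$ along $\tau=0$.

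At fixed $\kappa$ we have $G\,d/dG=\eta\partial_\eta-\tau\partial_\tau$. Applying this operator to the Taylor series (7) gives

$$G\frac{de}{dG}=(c_1\eta+2c_2\tau^2)\,[1+O(\eta+\tau)]>0 .$$

Fix small $\tau_0$ and $\eta_0$. For large $\kappa$, as $G$ runs from $1/\tau_0$ to $\eta_0\kappa$, $e$ sweeps a fixed neighbourhood of $e_J$. By uniqueness, this branch is the solution in Result 1.

The function $m$ is analytic in $(\tau,\eta)$, so $G\,d\sigma/dG=m_JG\,[1+O(\eta+\tau)]$. Dividing by $G\,de/dG$ proves (8). By (8), the maximum of $K/G$ in this neighbourhood has $G$ of order $\kappa^{1/3}$. The corrections vanish there as $\kappa\to\infty$, which justifies (10) and (11).

## Appendix C: The shear weakening

For constant $\nu$, $D$ is homogeneous of degree 3 in $(\rho,e)$, and $n$ is homogeneous of degree 1. Therefore

$$eD_e=3D-2\rho^2n,\qquad en_e=n-\rho n_\rho . \tag{C1}$$

### 1. Pinned contact lines

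Put $\omega=k/(k+G)$. At $\gamma=0$,

$$L=\tfrac12G\,(\theta D+\beta\omega\rho^2-\rho^2+e^2).$$

Equation (4) becomes $\theta n+\beta\omega=1$ and $\theta^2D+\beta\omega^2\rho^2=\rho^2-e^2$. Define

$$Y=-\rho L_{\rho G}=\rho^2(1-\theta^2n-\beta\omega^2)=e^2+\theta^2(D-\rho^2n).$$

The last equality uses the second of these equations. The first shows that $Y>0$, because $\theta,\omega<1$. At the saddle, using (C1),

$$L_{\rho\rho}=G\theta\rho n_\rho,\qquad L_{\rho e}=G\theta\rho n_e,\qquad eL_{Ge}=Y+\tfrac12\theta^2D .$$

Differentiating $L_\rho=L_G=0$ with respect to $e$ gives $\mathcal D\,G'=L_{\rho\rho}L_{Ge}-L_{\rho G}L_{\rho e}$. With (C1), this becomes

$$e\,\mathcal D\,G'=G\theta\big[nY+\tfrac12\theta^2D\,\rho n_\rho\big].$$

By (B1), $\theta^2D\rho n_\rho\ge-n\theta^2(D-\rho^2n)=-n(Y-e^2)$. Hence

$$e\,\mathcal D\,G'\ge\tfrac12G\theta n\,(Y+e^2)>0 .$$

Since $\mathcal D>0$, part (i) follows.

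### 2. Depinning contact lines

Put $\rho=e\hat\rho$, $s=e\hat s$ and $\hat U(\xi)=U(e\xi)/e^2$. Then

$$L/e^2=\tfrac12e\,\theta G\,D(\hat\rho,1)+\beta\,\mathbb E\,\hat U_G(\hat\rho z)-\tfrac12G(\hat\rho^2-\hat s^2),$$

$$\hat U(\xi)=\tfrac12k\xi^2-\frac{ek|\xi|^3}{6y_0}+O(e^2\xi^4).$$

By (A3), $L/e^2$ is smooth in $(\hat\rho,G,\hat s,e)$ up to $e=0$. At $e=0$ its saddle point is $G=G_0$, $\hat\rho=\hat s/t$, and there $\xi=t^2\hat\rho z$. This saddle is non-degenerate, because the second derivative in $\hat\rho$ vanishes and the mixed derivative does not.

Thus $W/e^2$ is smooth in $(\hat s,e)$. Its first-order term in $e$ is the perturbation evaluated at the unperturbed saddle. Using $\mathbb E|z|^3=2\sqrt{2/\pi}$, we obtain

$$W=\tfrac12G_0s^2+\tfrac12\kappa_0D(s/t,e)-\tfrac13P(s/t)^3+O(e^4).$$

The remainder is $e^4$ times a smooth function of $(\hat s,e)$, so the expansion may be differentiated. Now $G=s^{-1}\partial_sW$ at $s=e$, and $K=d^2W/de^2$ along $s=e$. These give (12). By (C1), $3D_0-2n_0=tD_e(1,t)>0$, so the interval (13) is not empty. This proves part (ii).

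For part (iii), (A2) and $W\le Q(0)=O(e^2)$ give $e\le\rho\le Ce$ for small $e$, uniformly in $y_0$. Hence $n=O(e)$. Also $|\xi|\ge\rho|z|\,G/(G+k)$, with $G\ge(\beta-1)k_\infty$. As $y_0\to0$ at fixed $e$, it follows that $U''(\xi)\to k_\infty$ in probability. Equation (4) then gives $G\to(\beta-1)k_\infty+O(e)$. Since $e$ is arbitrarily small and $G\ge(\beta-1)k_\infty$ always, part (iii) follows.
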